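\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Def}{Definition}
\newenvironment{proof}{\noindent\textbf{Proof }}{$\Box$ \medskip}

\newcommand\B{\{0,1\}}
\newcommand\AC{{\sf AC}^0}
\newcommand\DTm{{\sf DT}(\textit{mon-}\AC)}
\newcommand\alt{{\sf alt}}
\newcommand\as{{\sf as}}
\newcommand\cut{{\sf cut}}
\newcommand\lab{{\sf lab}}
\newcommand\val{{\sf val}}
\newcommand\odd{{\sf Odd}}
\newcommand\E{\mathbb{E}}

\begin{document}
\title{\bf Single-output $\AC$ functions need almost linearly many negations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Santha and Wilson showed that $n/\log^r n$ negation gates, for any constant $r$, suffice for all of $\AC$, and that $n/\mathrm{polylog}\, n$ are necessary for a function with $n$ outputs. For functions with one output, the known lower bound was $n^{\epsilon}$, with $\epsilon$ tending to $0$ as the depth grows. We close this gap. For an explicit DNF, polynomial-size circuits of depth $d$ need $n/(\log n)^{d\pm O(1)}$ negations, and this many suffice. The same is true for a \emph{monotone} function in $\AC$. We also prove these bounds for the height of randomized decision trees with monotone $\AC$ queries. In particular $\DTm\ne\AC$, which answers a question of Amireddy, Jayasurya and Sarma.
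\end{abstract}

\section{Introduction}
How many NOT gates does an efficient circuit need? When size is not an issue, the answer is governed by the alternating number $\alt(f)$, the largest number of times that $f$ changes value along an increasing path in $\B^n$. Markov \cite{Mar58} showed that about $\log \alt(f)$ negations are necessary and sufficient. Fischer \cite{Fis75} showed that any circuit can be rewritten with $\lceil\log(n+1)\rceil$ negations at a polynomial cost in size.

Fischer's construction counts the ones in the input, which constant-depth circuits cannot do. Santha and Wilson \cite{SW93} studied what is possible in constant depth. For threshold circuits they showed that $O(n^\epsilon)$ negations suffice for every $\epsilon>0$, and that $n^{o(1)}$ do not. For $\AC$ they showed that $O(n/\log^r n)$ negations suffice for every constant $r$, and that $n/\mathrm{polylog}\,n$ are necessary for the \emph{inverter}, which maps $(x_1,\ldots,x_n)$ to $(\neg x_1,\ldots,\neg x_n)$.

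The inverter has $n$ outputs, so this leaves open how many negations are needed for the \emph{languages} in $\AC$. For single-output functions, the known lower bound is $\Omega(n^\epsilon)$ for some $\epsilon>0$ that depends on the depth \cite{SW93,ST03,AJS22}. It is derived from the alternating number, and such a bound cannot have an exponent independent of the depth: for every $\epsilon>0$, an $\AC$ function of linear alternating number, such as the parity of the position of the last $1$, is computable in constant depth with $O(n^\epsilon)$ negations.

Amireddy, Jayasurya and Sarma \cite{AJS22} met the same gap when studying decision trees whose queries are monotone $\AC$ circuits. They showed that height $O(n/\log^r n)$ suffices for every function in $\AC$. They asked whether this can be improved, and in particular whether the class $\DTm$, defined by height $O(\log n)$, equals $\AC$. They proved that the functions in this class need only $O(n^\epsilon)$ negations for every $\epsilon>0$, so that a better single-output lower bound would separate the two classes.

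\medskip In this paper we settle both problems. The hard function is a DNF of width two,
\[
F_n(x,y)=\bigvee_{i=1}^n (x_i\wedge\neg y_i).
\]
Below, $c$ denotes a sufficiently large absolute constant.

\begin{Thm}\label{thm:dnf}
Any circuit of depth $d$ and size $s$ that computes $F_n$ has at least
\[ \frac{n}{(c\log s)^{d-1}} \]
NOT gates.
\end{Thm}
The depth need not be constant here. Polynomial-size circuits of any depth $o(\log n/\log\log n)$ need $n^{1-o(1)}$ negations.

The function $F_n$ has a large alternating number. The next theorem shows that essentially the same bound can hold when the alternating number is $1$.

\begin{Thm}\label{thm:mono}
There is an explicit family of monotone functions $G_n:\B^n\to\B$ in $\AC$ with the following property. For all large $n$ and $n\le s\le n^{(\log n)/6}$, any circuit of depth $d$ and size at most $s$ that computes $G_n$ has at least
\[ \frac{n}{(c\log s)^{d+c}} \]
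NOT gates.
\end{Thm}

Theorem \ref{thm:dnf} already gives $\DTm\neq\AC$. To bound the height itself we need a different count, since a tree of height $h$ may contain $2^h-1$ different queries.

\begin{Thm}\label{thm:tree}
Consider randomized decision trees with error $1/3$ whose queries are monotone circuits of depth at most $d$ and size at most $s$, where $s\ge n$. Any such tree for $F_n$ has height at least $n/(c\log s)^{d}-3$. If $n$ is large and $s\le n^{(\log n)/6}$, then any such tree for $G_n$ has height at least $n/(c\log s)^{d+c}-3$.
\end{Thm}

Finally, we show that each additional layer does save a factor of $\log s$.

\begin{Thm}\label{thm:upper}
Fix $d\ge 15$. If $s\ge n\ge 2$ and $\lceil\log s\rceil^d\le n$, then the inverter on $n$ bits has a circuit of depth at most $d$ and size $s^{O(1)}$ with
\[ O\left(\frac{n}{(\log s)^{d-14}}\right) \]
NOT gates. The implied constants depend only on $d$.
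\end{Thm}
One can push the negations of any circuit to its inputs and supply the negated inputs by an inverter. Hence, for each sufficiently large fixed $d$, the number of negations needed for $F_n$ or $G_n$ in depth $d$ and polynomial size is $n/(\log n)^{d\pm O(1)}$, where the $O(1)$ does not depend on $d$. Theorem \ref{thm:tree} is tight in the same sense. We do not determine the additive constant in the exponent.

\paragraph{Related work}
Monotone functions in $\AC$ with no small monotone circuits of constant depth were found in \cite{Oko82,AG87}, and the gap was made exponential in \cite{COS17}. Cavalar, G\"o\"os, Riazanov, Sofronova and Sokolov \cite{CGRSS25} gave such a function with no polynomial-size monotone circuits of any depth. Their function depends on polylogarithmically many variables, so polylogarithmically many negations suffice for it. Our $G_n$ is an OR of copies of it.

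For circuits of logarithmic or unrestricted depth, lower bounds with few negations were proved in \cite{AM05,Juk04,Ros15} and recently in \cite{And26,Kar26,She26}. In particular, Karde\c{s} \cite{Kar26} gave a single-output monotone function in $\sf P$ that needs $\log n-O(\log\log n)$ negations in polynomial size. By Fischer's theorem, results of that kind cannot go beyond $\lceil\log(n+1)\rceil$.

Several of our tools come from earlier work. Fixing the values of the NOT gates to obtain monotone circuits is standard in this area. Sheshadri \cite[Section 10]{She26} applies it to an OR of disjoint copies of a hard function, as we do for $G_n$. The use of the low average sensitivity of $\AC$ against negations goes back to the inverter bound of \cite{SW93}. Our inverter finds the Hamming weight digit by digit, as in \cite{Fis75,SW93}. It saves depth by reading the leading digits from the approximate majority circuits of \cite{OW07,Ama09}, before the exact count is available.

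\section{Preliminaries}
\paragraph{Boolean functions}
Logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. For $x\in\B^n$, let $|x|$ be its number of ones, and let $x^i$ be $x$ with bit $i$ flipped. We write $x\preceq y$ if $x_i\le y_i$ for every $i$, and call $f$ \emph{monotone} if $x\preceq y$ implies $f(x)\le f(y)$. The \emph{average sensitivity} of $f:\B^m\to\B$ is
\begin{equation}\label{eq:as}
\as(f)=\sum_{i=1}^m\Pr_z[f(z)\ne f(z^i)]=4\sum_{S\subseteq[m]}|S|\,\hat f(S)^2,
\end{equation}
where $z$ is uniform and $\hat f(S)=\E_z[f(z)(-1)^{\sum_{i\in S}z_i}]$. By Parseval's identity, $\sum_S\hat f(S)^2=\E[f]$.

\paragraph{Circuits}
A circuit has variables and constants as inputs, AND and OR gates of unbounded fan-in, and NOT gates, which may appear anywhere. It is \emph{monotone} if it has no NOT gate. Its \emph{size} is the number of wires, and its \emph{depth} is the largest number of gates on a path. All four theorems remain true, with the same proofs, if NOT gates do not count towards the depth.

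A \emph{projection} is a map $\rho:\B^m\to\B^n$ in which each output bit is a constant or an input bit. Composing a circuit with a projection increases neither its size nor its depth.

The following bounds are usually stated for circuits with negations at the inputs only. De Morgan's laws put any circuit in this form, at a constant factor in size and with no new AND/OR layer.

\begin{Thm}[\cite{Bop97,Tal17}]\label{thm:fourier}
There is a constant $c_0\ge1$ such that the following holds. Suppose that $f:\B^m\to\B$ has a circuit of size at most $s$ with at most $d$ AND/OR gates on each path, where $s\ge2$ and $d\ge1$. Let $\Lambda=(c_0\log s)^{d-1}$. Then
\[
\as(f)\le\Lambda\qquad\text{and}\qquad \sum_{|S|\ge k}\hat f(S)^2\le 2\cdot 2^{-k/\Lambda}\quad\text{for all }k\ge1.
\]
\end{Thm}

The \emph{odd factor} function $\odd_q:\B^{q\times q}\to\B$ takes a bipartite graph with $q$ vertices on each side, and accepts if every connected component has an even number of vertices. It is monotone and rejects the empty graph.

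\begin{Thm}[\cite{CGRSS25}]\label{thm:odd}
There is a constant $\alpha\in(0,1)$ such that, for all large $q$, every monotone circuit for $\odd_q$ has size at least $2^{q^\alpha}$. On the other hand, for each $\epsilon>0$, the functions $\odd_q$ have circuits of constant depth and size $2^{O(q^\epsilon)}$.
\end{Thm}
(As noted in \cite{CGRSS25}, the second statement holds for every function computable in logarithmic space.)

\begin{Thm}[\cite{OW07,Ama09}; see also \cite{LSSTV18}]\label{thm:coin}
Fix $j\ge1$. For each $\delta\in(0,1)$ there is a monotone formula of depth $j+1$ and size $\exp(O((1/\delta)^{1/j}))$ with the following property. On independent bits that are $1$ with probability $p$, it accepts with probability at least $0.9$ if $p\ge(1+\delta)/2$, and at most $0.1$ if $p\le(1-\delta)/2$.
\end{Thm}

\paragraph{Decision trees and partitions}
A \emph{monotone decision tree} evaluates a monotone circuit on the input at each internal node, branches on the answer, and has an output bit at each leaf. A randomized tree of height $h$ is a distribution over trees of height at most $h$. We treat circuits and trees together through the following notion.

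\begin{Def}
A \emph{monotone partition of complexity $M$} is a partition $\Pi$ of $\B^n$ into cells, each labelled $0$ or $1$, in which every cell has the form
\[ \{u: A(u)=1,\ B(u)=0\} \]
for monotone circuits $A$ and $B$ of size at most $M$. We write $\Pi(u)$ for the cell containing $u$, and $\lab(u)$ for its label. A random monotone partition \emph{computes} $f$ if $\Pr[\lab(u)=f(u)]\ge2/3$ for every $u$.
\end{Def}
An increasing path that leaves a cell never returns to it, so the indicator of a cell has alternating number at most $2$.

\begin{Fact}\label{fact:convex}
If $u\preceq v\preceq w$ and $\Pi(u)=\Pi(w)$, then $\Pi(v)=\Pi(u)$.
\end{Fact}
Indeed, $A(v)\ge A(u)=1$ and $B(v)\le B(w)=0$.

\begin{Fact}\label{fact:tree}
The leaves of a monotone decision tree of height $h$, with queries of size at most $s$, form a monotone partition of complexity $h(s+1)$.
\end{Fact}
Here $A$ is the AND of the queries answered $1$ on the way to the leaf, and $B$ is the OR of those answered $0$.

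\begin{Fact}\label{fact:circuit}
Let $C$ be a circuit of size at most $s$, and let $g_1,\ldots,g_t$ be the functions entering its NOT gates. The level sets of the map $u\mapsto(g_1(u),\ldots,g_t(u),C(u))$, labelled by the value of $C$, form a monotone partition of complexity $2s+1$.
\end{Fact}
\begin{proof}
Number the NOT gates in topological order and put $g_{t+1}=C$. Fix $\sigma\in\B^{t+1}$. For each $\ell\in[t]$, replace the $\ell$-th NOT gate by the constant $1-\sigma_\ell$. This gives a monotone circuit, in which the node that computed $g_j$ now computes some function $g_j^\sigma$.

If $g_\ell(u)=\sigma_\ell$ for all $\ell<j$, then $g_j^\sigma(u)=g_j(u)$. By induction on $j$, the level set of $\sigma$ is therefore $\{u:g_j^\sigma(u)=\sigma_j\text{ for all }j\}$. Take $A=\bigwedge_{j:\sigma_j=1}g_j^\sigma$ and $B=\bigvee_{j:\sigma_j=0}g_j^\sigma$. Each has size at most $s+t+1\le2s+1$.
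\end{proof}

\section{The Lower Bounds}\label{sec:lower}
In this section we prove Theorems \ref{thm:dnf}, \ref{thm:mono} and \ref{thm:tree}. For a partition $\Pi$ of $\B^n$ and a projection $\rho:\B^m\to\B^n$, define
\[
\cut(\Pi,\rho)=\sum_{i=1}^m\Pr_z\big[\Pi(\rho(z))\ne\Pi(\rho(z^i))\big].
\]
We will find projections on whose image the function is \emph{constant}, although any monotone partition that computes it must cut a constant fraction of the edges. The first lemma says that circuits with few negations, and trees of small height, cut few edges.

\begin{Lem}\label{lem:few}
Let $\rho$ be a projection, $s\ge2$ and $d\ge 1$.
\begin{enumerate}
\item Let $\Pi$ come from a circuit $C$ of depth $d$ and size at most $s$ with $t$ NOT gates. If $C\circ\rho$ is constant, then $\cut(\Pi,\rho)\le t\cdot(c_0\log s)^{d-1}$.
\item Let $\Pi$ come from a monotone decision tree of height at most $h\le s$, whose queries have depth at most $d$ and size at most $s$. Then $\cut(\Pi,\rho)\le 2(h+3)\cdot(3c_0\log s)^{d}$.
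\end{enumerate}
\end{Lem}
\begin{proof}
In the first statement, $\rho(z)$ and $\rho(z^i)$ lie in different cells only if some $g_j$ with $j\le t$ distinguishes them. Thus $\cut(\Pi,\rho)\le\sum_{j=1}^t\as(g_j\circ\rho)$, and Theorem \ref{thm:fourier} bounds each term.

For the second statement, we sum over leaves instead of queries. For a leaf $\ell$, let $f_\ell(z)$ indicate that $\rho(z)$ reaches $\ell$, and let $p_\ell=\E[f_\ell]$. We ignore the leaves with $p_\ell=0$. The function $f_\ell$ is an AND of at most $h$ queries and negated queries. It has $d+1$ AND/OR layers and size at most $h(s+2)\le s^3$, so Theorem \ref{thm:fourier} applies with $\Lambda=(3c_0\log s)^d$. By Eq.\eqref{eq:as} and Parseval's identity,
\[
\as(f_\ell)=4\sum_{k\ge1}\sum_{|S|\ge k}\hat f_\ell(S)^2\le4\sum_{k\ge1}\min\{p_\ell,\ 2\cdot2^{-k/\Lambda}\}.
\]
The terms with $k\le\Lambda\log(2/p_\ell)$ add up to at most $p_\ell\Lambda\log(2/p_\ell)$. The others add up to at most $p_\ell/(1-2^{-1/\Lambda})\le2p_\ell\Lambda$, since $1-2^{-x}\ge x/2$ on $[0,1]$. Hence
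\[
\as(f_\ell)\le4\Lambda\, p_\ell\big(\log(1/p_\ell)+3\big).
\]
Each cut edge is counted by exactly two leaves, and a distribution on at most $2^h$ leaves has entropy at most $h$. Therefore
\[
\cut(\Pi,\rho)=\frac12\sum_\ell\as(f_\ell)\le2\Lambda\Big(\sum_\ell p_\ell\log(1/p_\ell)+3\Big)\le2\Lambda(h+3),
\]
as claimed.
\end{proof}

For $F_n$, the projection is the diagonal.

\begin{Lem}\label{lem:diag}
Let $\rho(z)=(z,z)$, so that $F_n\circ\rho=0$. If the labels of a monotone partition $\Pi$ agree with $F_n$ everywhere, then $\cut(\Pi,\rho)=n$. If a random monotone partition $\Pi$ computes $F_n$, then $\E[\cut(\Pi,\rho)]\ge n/3$.
\end{Lem}
\begin{proof}
Fix $i$ and $z$ with $z_i=0$. Along the increasing path
\[
(z,z)\ \preceq\ (z^i,z)\ \preceq\ (z^i,z^i),
\]
the function $F_n$ takes the values $0,1,0$. By Fact \ref{fact:convex}, the two ends lie in different cells whenever $\lab(z^i,z)\ne\lab(z,z)$. This always happens in the first case, and it has probability at least $1/3$ in the second. Now average over $z$ and sum over $i$.
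\end{proof}

Theorem \ref{thm:dnf} follows at once, because Lemma \ref{lem:diag} and the first statement of Lemma \ref{lem:few} give $n\le t\cdot(c_0\log s)^{d-1}$.

\medskip A monotone function never takes the values $0,1,0$ along an increasing path, so this argument does not apply to $G_n$. As a substitute, we use a $1$-input $b$ and a $0$-input $a$ that behave as if $b\preceq a$, as far as small monotone circuits can tell. With $\alpha$ as in Theorem \ref{thm:odd}, set
\[
q=\lceil(\log n)^{2/\alpha}\rceil,\qquad k=q^2,\qquad m=\lfloor n/k\rfloor,\qquad M=n^{(\log n)/2}.
\]
Split the first $mk$ bits of $u\in\B^n$ into blocks $u_{(1)},\ldots,u_{(m)}$ of length $k$, and define
\[
G_n(u)=\bigvee_{i=1}^m\odd_q(u_{(i)}).
\]
This function is monotone. It is in $\AC$ by Theorem \ref{thm:odd} with $\epsilon=\alpha/2$. By the same theorem, $\odd_q$ needs monotone circuits of size at least $2^{(\log n)^2}=M^2$. For the rest of this section, $n$ is sufficiently large.

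\begin{Lem}\label{lem:pairs}
There is a distribution $\mathcal D$ on pairs $(a,b)\in\odd_q^{-1}(0)\times\odd_q^{-1}(1)$ such that every monotone circuit $H$ of size at most $M$ satisfies
\[ \E_{\mathcal D}[H(b)]\le\E_{\mathcal D}[H(a)]+1/6. \]
\end{Lem}
\begin{proof}
Suppose not. By the minimax theorem, there is a distribution on such circuits $H$ with $\E_H[H(b)]-\E_H[H(a)]>1/6$ for every pair $(a,b)$. So for some $\theta$, the acceptance probability is at least $\theta+1/12$ on every $1$-input and at most $\theta-1/12$ on every $0$-input.

Draw $N=100k$ circuits independently, and accept if at least $\theta N$ of them accept. By Hoeffding's inequality, each input is misclassified with probability at most $e^{-2N/144}<2^{-k}$. Some choice of the circuits is therefore correct on all $2^k$ inputs. A threshold function of $N$ bits has a monotone circuit of size $O(N^2)$. We obtain a monotone circuit for $\odd_q$ of size $NM+O(N^2)<M^2$, a contradiction.
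\end{proof}

\begin{Lem}\label{lem:blocks}
If a random monotone partition $\Pi$ of complexity $M$ computes $G_n$, then there is a projection $\rho:\B^m\to\B^n$ with $G_n\circ\rho=0$ and $\E[\cut(\Pi,\rho)]\ge m/6$.
\end{Lem}
\begin{proof}
Draw $(a_1,b_1),\ldots,(a_m,b_m)$ from $\mathcal D$, independently of each other and of $\Pi$. Let the $i$-th block of $\rho(z)$ be $a_i$ if $z_i=1$ and $0^k$ if $z_i=0$, and let all remaining bits be $0$. For every outcome, $\rho$ is a projection and $G_n\circ\rho=0$.

Fix $i$ and $z$ with $z_i=0$, and put $u=\rho(z)$. For $w\in\B^k$, let $u[w]$ be $u$ with its $i$-th block replaced by $w$. Then $u\preceq u[w]$ and $\rho(z^i)=u[a_i]$. Let $A$ and $B$ be the circuits that define the cell $\Pi(u)$, and put $H(w)=B(u[w])$. Since $A(u[w])\ge A(u)=1$, we have
\begin{equation}\label{eq:exit}
\Pi(u[w])\ne\Pi(u)\quad\Longleftrightarrow\quad H(w)=1.
\end{equation}

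First take $w=b_i$. Whatever the pairs are, $G_n(u)=0$ and $G_n(u[b_i])=1$, so these two inputs have different labels with probability at least $1/3$ over $\Pi$. By Eq.\eqref{eq:exit}, $\E[H(b_i)]\ge1/3$.

Next, $H$ is a monotone circuit of size at most $M$. It is determined by $\Pi$ and the pairs other than the $i$-th, so it is independent of $(a_i,b_i)$. Applying Lemma \ref{lem:pairs} to each outcome of $H$ gives
\[
\E[H(a_i)]\ge\E[H(b_i)]-1/6\ge1/6.
\]
By Eq.\eqref{eq:exit} again, $\rho(z)$ and $\rho(z^i)$ lie in different cells with probability at least $1/6$. Averaging over $z$ and summing over $i$ gives $\E_{\Pi,\rho}[\cut(\Pi,\rho)]\ge m/6$. Some outcome of $\rho$ attains this bound.
\end{proof}

We can now finish the remaining two lower bounds.

\medskip
\begin{proof}(of Theorems \ref{thm:mono} and \ref{thm:tree})
Note that $m\ge n/(\log n)^{c_1}$ for an absolute constant $c_1$, and that $s\le n^{(\log n)/6}$ means $s^3\le M$.

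\medskip
\textbf{Circuits for $G_n$.} By Fact \ref{fact:circuit}, a circuit for $G_n$ gives a monotone partition of complexity $2s+1\le M$ that computes $G_n$. Let $t$ be its number of NOT gates. Lemma \ref{lem:blocks} and the first statement of Lemma \ref{lem:few} give
\[ m/6\le t\cdot(c_0\log s)^{d-1}, \]
which proves Theorem \ref{thm:mono}.

\medskip
\textbf{Trees for $F_n$.} We may assume that the height $h$ is at most $s$, since otherwise $h>n$. Apply the second statement of Lemma \ref{lem:few} to each tree in the support. Together with Lemma \ref{lem:diag}, which holds for every $n$, this gives
\[ n/3\le2(h+3)(3c_0\log s)^d. \]

\medskip
\textbf{Trees for $G_n$.} Again assume $h\le s$. By Fact \ref{fact:tree}, the partitions have complexity $h(s+1)\le M$. Lemma \ref{lem:blocks} and the second statement of Lemma \ref{lem:few} give
\[ m/6\le2(h+3)(3c_0\log s)^d. \]
Solving the last two inequalities for $h$ proves Theorem \ref{thm:tree}.
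\end{proof}

The proofs of Theorems \ref{thm:dnf} and \ref{thm:mono} use the bound on the depth only for the subcircuits that feed NOT gates. The rest of the circuit may have any depth.

\section{The Upper Bound}\label{sec:upper}
This section proves Theorem \ref{thm:upper}. Put $L=\lceil\log s\rceil$. We first observe that monotone circuits of depth $j+4$ can estimate the fraction of ones in a string to within $L^{-j}$. The error reduction is that of Ajtai and Ben-Or \cite{AB84}.

\begin{Lem}\label{lem:approx}
Fix $j\ge1$. Let $K\le s$ be a multiple of $L^j$, let $\Delta=K/L^j$, and let $v\in[L^j]$. There is a monotone circuit on $K$ bits, of depth at most $j+4$ and size $s^{O(1)}$, that accepts every $x$ with $|x|\ge v\Delta$ and rejects every $x$ with $|x|\le(v-1)\Delta$.
\end{Lem}
\begin{proof}
Put $\mu=(v-\frac12)\Delta$ and $\delta=1/(2L^j)$. The formula of Theorem \ref{thm:coin} has depth $j+1$ and size $\exp(O(L))=s^{O(1)}$. Substitute for each of its variables independently, as follows. With probability $1/2$, use a uniformly random variable $x_i$. Otherwise use a constant, equal to $1$ with probability $1-\mu/K$.

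For a fixed $x$, the substituted bits are independent, and each is $1$ with probability $\frac12+\frac{|x|-\mu}{2K}$. The resulting random formula thus accepts with probability at least $0.9$ if $|x|\ge v\Delta$, and at most $0.1$ if $|x|\le(v-1)\Delta$.

Take an AND of $L$ independent copies, then an OR of $4^L$ independent copies of that, and then an AND of $K+1$ independent copies of that. An input of the first kind is rejected with probability at most
\[ (K+1)(1-0.9^L)^{4^L}\le(K+1)\exp(-3.6^L)<2^{-K}, \]
where we used $K\le2^L$. An input of the second kind is accepted with probability at most $(0.4^L)^{K+1}<2^{-K}$. By a union bound, some outcome is correct on all inputs of both kinds.
\end{proof}

The next theorem gives the construction with explicit constants.

\begin{Thm}\label{thm:block}
Fix $r\ge1$ and suppose that $K=L^{3r}\le s$. Then the inverter on $K$ bits has a circuit of depth at most $3r+9$ and size $s^{O(1)}$ with $2rL^3$ NOT gates.
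\end{Thm}
\begin{proof}
Put $\beta=L^3$ and $\Delta_j=K/\beta^j$ for $0\le j\le r$.

\medskip
\textbf{Step 1: estimates of the weight.} For $j\in[r]$ and $v\in[\beta^j]$, Lemma \ref{lem:approx} gives a monotone circuit $T_{j,v}$ of depth at most $3j+4$ that accepts if $|x|\ge v\Delta_j$ and rejects if $|x|\le(v-1)\Delta_j$. Let $T_{j,v}=1$ for $v\le0$, and $T_{j,v}=0$ for $v>\beta^j$.

For each $x$, we have $T_{j,v}(x)=1$ when $v\le\lfloor|x|/\Delta_j\rfloor$, and $T_{j,v}(x)=0$ when $v>\lceil|x|/\Delta_j\rceil$. So there is an integer $w_j(x)$, equal to $|x|/\Delta_j$ rounded up or down, such that for all integers $v$,
\begin{equation}\label{eq:w}
T_{j,v}(x)=1\quad\Longleftrightarrow\quad w_j(x)\ge v.
\end{equation}
In particular $w_r(x)=|x|$. Also put $w_0(x)=1$.

For each $j\in[r]$, the number $|x|/\Delta_{j-1}$ is within $1$ of $w_{j-1}(x)$. Hence $|x|/\Delta_j$ lies between the integers $(w_{j-1}(x)-1)\beta$ and $(w_{j-1}(x)+1)\beta$, and so does $w_j(x)$. The \emph{digit}
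\[
e_j(x)=w_j(x)-(w_{j-1}(x)-1)\beta
\]
thus belongs to $\Sigma=\{0,1,\ldots,2\beta\}$. For strings over $\Sigma$, let $\val$ of the empty string be $1$, and define
\[ \val(e_1\cdots e_j)=(\val(e_1\cdots e_{j-1})-1)\beta+e_j. \]
Then $w_j(x)=\val(e_1(x)\cdots e_j(x))$.

\medskip
\textbf{Step 2: the digits.} By induction on $j$, we build gates $D_{j,u}$, for $u\in[2\beta]$, that test whether $e_j(x)\ge u$. We apply one NOT gate to each of them, and show that $\neg D_{j,u}$ has depth at most $3j+7$. These $2r\beta$ gates are the only negations in the circuit. We read $D_{j,0}$ and $\neg D_{j,2\beta+1}$ as the constant $1$.

Once the first $j$ levels are built, for $e\in\Sigma^j$ the conjunction
\[
P_e=\bigwedge_{\ell=1}^j\big(D_{\ell,e_\ell}\wedge\neg D_{\ell,e_\ell+1}\big)
\]
holds exactly when $e$ lists the first $j$ digits of $x$. For $j=0$ it is the constant $1$. By Eq.\eqref{eq:w}, we may therefore take
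\[
D_{j,u}=\bigvee_{e\in\Sigma^{j-1}}\big(P_e\wedge T_{j,\,(\val(e)-1)\beta+u}\big).
\]
Implement each term by a single AND gate. Its inputs from $P_e$ have depth at most $3(j-1)+7=3j+4$, and so does its input from $T_{j,\cdot}$. After the AND, the OR and the NOT, the depth is at most $3j+7$, as required.

\medskip
\textbf{Step 3: the outputs.} Let $x^{i\to0}$ be $x$ with bit $i$ set to $0$. We have $x_i=0$ if and only if $|x^{i\to0}|\ge|x|$. As the circuits $T_{r,v}$ compute exact thresholds,
\[
\neg x_i=\bigvee_{e\in\Sigma^r}\big(P_e\wedge T_{r,\val(e)}(x^{i\to0})\big).
\]
This uses two more layers and no more negations, so the depth is at most $3r+9$. Since $|\Sigma|^r\le3^rK$ and $K\le s$, the size is $s^{O(1)}$.
\end{proof}

\begin{proof}(of Theorem \ref{thm:upper})
Take $r=\lfloor(d-9)/3\rfloor$. Then $3r+9\le d$, $3r-3\ge d-14$, and $K=L^{3r}\le n\le s$. Split the input into $\lceil n/K\rceil\le2n/K$ blocks of length $K$, padding the last one with zeros, and apply Theorem \ref{thm:block} to each block. The number of NOT gates is at most
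\[ \frac{2n}{K}\cdot2rL^3=\frac{4rn}{L^{3r-3}}\le\frac{4rn}{(\log s)^{d-14}}, \]
which is the claimed bound.
\end{proof}

Lemma \ref{lem:approx} also shows that Theorem \ref{thm:tree} is tight, which makes the dependence on the depth in the upper bound of \cite{AJS22} explicit. Take $s=n$ and blocks of length $K=L^j$, on which exact thresholds have monotone circuits of depth $j+4$. A tree finds the weights of all blocks by binary search, with $O(n\log\log n/\log^j n)$ queries. Once these weights are known, each negated variable agrees with a monotone threshold, as in Step 3. So one more monotone query, of depth $j+O(1)$, evaluates $F_n$ or $G_n$.

\end{document}
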